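\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HOMP}[1]{p\textsc{-Hom}(#1)}
\newcommand{\HOML}[1]{p\textsc{-Hom}_{\mathrm{list}}(#1)}
\newcommand{\core}{\mathsf{core}}
\newcommand{\gr}{\mathsf{graph}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\pos}{\mathsf{pos}}
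\newcommand{\hm}{\mathrm{hom}}
\newcommand{\qf}{\le_{\mathit{qfap}}}
\newcommand{\qfeq}{\equiv_{\mathit{qfap}}}

\title{\bf No Level Collapses:\\ The Exact Order of Reducibility among Conjunctive Query Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and M\"uller showed that evaluating a class of conjunctive queries of bounded arity is equivalent, under quantifier-free reductions after a precomputation, to one problem from a chain of order type $\omega+3$. We prove, without any complexity assumption, that no two problems of the chain are equivalent, and we determine exactly what it costs to reduce one to another. We assign a level to every class of queries, of any arity. A class of level $\lambda$ reduces to a class of level $\lambda'$ by non-uniform circuits with $d$ layers of unbounded fan-in gates if and only if $\lambda\le 2d+\lambda'$ in ordinal arithmetic. In that case a first-order reduction with $d$ nested quantifier blocks exists. Thus there are exactly $\omega+4$ quantifier-free degrees. We then show that the infinite levels of the chain stay apart under Turing reductions with boundedly many layers; in particular, tree queries do not reduce to path queries. Finally, we prove that no linear classification under such circuits is possible when relations of unbounded arity are given as lists of tuples.
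\end{abstract}

\section{Introduction}

A boolean \emph{conjunctive query} can be identified with a finite relational structure $\bA$, and it holds in a database $\bB$ just when $\bA$ maps homomorphically to $\bB$. Each class $\cA$ of queries therefore gives a parameterized problem $\HOMP{\cA}$, with input $\bB$ and parameter $\bA\in\cA$. A complete classification of these problems should tell, for any two classes, whether the first problem reduces to the second. This article gives such a classification for first-order and constant-depth reductions.

\subsubsection*{Known classifications.}
For bounded arity, Grohe~\cite{Grohe} proved that each of these problems is fixed-parameter tractable or W[1]-complete. Chen and M\"uller~\cite{Fine} split the tractable case into three cases under parameterized logspace reductions. In~\cite{CM} they went further. They introduced \emph{graph deconstructions} and the associated preorder $\preceq$, and showed that every graph class is equivalent to a member of the strictly increasing chain
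\begin{equation}\label{eq:chain}\tag{$*$}
\cT_0\prec\cF_0\prec\cT_1\prec\cF_1\prec\cdots\prec\cP\prec\cT\prec\cL .
\end{equation}
Here $\cT_h$ and $\cF_h$ are the trees and the forests of height at most $h$, and $\cP$, $\cT$, $\cL$ are all paths, all trees and all graphs. Their main theorem makes each problem $\HOMP{\cA}$ of bounded arity equivalent to the colored homomorphism problem for one of these classes. The reductions used are \emph{quantifier-free after a precomputation} (qfap). The theorem constructs reductions and excludes none, so it leaves open how many degrees there really are.

\subsubsection*{Known separations.}
Some information comes from circuit complexity. Rossman's lower bound for clique~\cite{Rossman} separates the problems for $\cT$ and $\cL$. Lower bounds for small-distance connectivity~\cite{BIP} separate $\cP$ from the classes below it, and those for skewed Sipser formulas~\cite{COST} show that the classes below $\cP$ give infinitely many degrees. We know of no earlier result that separates all consecutive classes below $\cP$, or $\cP$ from $\cT$.

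Related hierarchies are known in restricted models. These include monotone arithmetic circuits~\cite{KPR,BCCD}, symmetric arithmetic circuits~\cite{DPS,DDPS} and factorised representations~\cite{SV}. Those models count or represent all homomorphisms. Our reductions need only preserve a yes/no answer, and they may be non-monotone and non-symmetric.

\subsection{Contributions}

\subsubsection*{An exact classification.}
Number the classes in \eqref{eq:chain} by $0,1,2,\ldots,\omega,\omega+1,\omega+2$. The \emph{level} $\lev(\cA)$ is the number attached to the graphs of the cores of $\cA$. If tuples of these cores have unboundedly many distinct entries, the level is instead $\omega+3$. The \emph{weft} of a circuit is the largest number of unbounded fan-in gates on a path. For computably enumerable classes of arbitrary arity we prove (Theorem~\ref{thm:main}):
\begin{center}
$\HOMP{\cA}$ has a reduction of weft $d$ to $\HOMP{\cA'}$\\
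if and only if $\lev(\cA)\le 2d+\lev(\cA')$.
\end{center}
The addition is ordinal addition, so $2d+\lambda=\lambda$ for infinite $\lambda$. The lower bound holds for non-uniform circuits. The upper bound is met by first-order interpretations with $d$ nested quantifier blocks. The case $d=0$ supplies the converse of the theorem of Chen and M\"uller and removes its arity hypothesis. For bounded arity it says that a qfap-reduction exists exactly when deconstructions of bounded width exist.

\subsubsection*{Turing reductions.}
We next allow a reduction to ask polynomially many oracle questions in each of boundedly many rounds, and to negate the answers. The problems of bounded arity then have exactly four degrees (Theorem~\ref{thm:turing}). The main step separates trees from paths.

There is little room to strengthen the reductions further. If the weft may grow with the query, then dynamic programming collapses all levels up to $\omega+1$. A separation of two of the four degrees under parameterized logspace reductions would prove $\mathrm{L}\ne\mathrm{NP}$, and we make no claim about those reductions.

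\subsubsection*{Relations given as lists.}
The results above follow the convention of~\cite{CM} that a reduction defines a relation by deciding each potential tuple. For unbounded arity it is also natural to require a list of the tuples. In that setting fixed-parameter tractability is governed by submodular width~\cite{Marx,Lanzinger}, and one would like the whole chain to carry over. We show that it does not. There is a class of acyclic queries whose problem is incomparable with the problem for paths under reductions of bounded weft (Theorem~\ref{thm:lists}).

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. All classes are non-empty. Constants in $O$-notation may depend on everything except $n$.

\subsection{Structures and graphs}

Structures are finite and relational, with symbols of positive arity. The universe of $\bA$ is $A$, its core is $\core(\bA)$, and its Gaifman graph is $\gr(\bA)$. The expansion $\bA^*$ has a unary relation $C_a=\{a\}$ for each $a\in A$. These operations apply to classes elementwise. The \emph{rank} of $\bA$ is the largest number of distinct entries in a tuple of one of its relations.

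An \emph{$\bH$-deconstruction} of a graph $\bG$ is a family of \emph{bags} $B_h\subseteq G$, $h\in H$, with two properties. Each vertex of $\bG$ occurs in a non-empty connected set of bags, and each edge of $\bG$ lies in $B_h\cup B_{h'}$ for some equal or adjacent $h,h'$. It is an \emph{$\bH$-decomposition} if each edge lies in a single bag. We write $\cG\preceq\cH$ if, for some $w$, each member of $\cG$ has an $\bH$-deconstruction with $\bH\in\cH$ and bags of size at most $w$.

\begin{theorem}[{\cite[Section 3]{CM}}]\label{thm:graphs}
The chain \eqref{eq:chain} is strictly increasing, and every graph class $\cG$ is equivalent under $\preceq$ to one of its members. Further, $\cG\preceq\cP$ if and only if $\cG$ has bounded pathwidth, and $\cG\preceq\cT$ if and only if $\cG$ has bounded treewidth.
\end{theorem}

Let $\pos(\cG)$ be the position of that member. Thus $\pos(\cT_h)=2h$ and $\pos(\cF_h)=2h+1$, while $\cP,\cT,\cL$ have positions $\omega,\omega+1,\omega+2$.

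\begin{definition}
The \emph{level} $\lev(\cA)$ of a class of structures is $\pos(\gr(\core(\cA)))$ if $\core(\cA)$ has bounded rank, and $\omega+3$ otherwise.
\end{definition}

We also use the standard fact that the complete binary tree of height $h$ has pathwidth $\lceil h/2\rceil$.

\subsection{Homomorphism problems}

A parameterized problem assigns to each parameter a \emph{slice}, which is a class of structures of one vocabulary. The parameters of $\HOMP{\cA}$ are the members $\bA$ of $\cA$, and the slice of $\bA$ consists of the structures to which $\bA$ has a homomorphism.

A \emph{qfap-reduction} computes from the parameter a new parameter, an auxiliary structure, and a quantifier-free interpretation. The dimension $w$ of the interpretation does not depend on the parameter. It is applied to the disjoint union of the auxiliary structure and the input, with the two parts marked. The output universe is a definable set of $w$-tuples modulo a definable congruence. An empty universe counts as a ``no'' instance.

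\begin{theorem}[{\cite[Section 5]{CM}}]\label{thm:CM}
The relation $\qf$ is transitive. For computably enumerable classes the following hold.
\begin{enumerate}\itemsep=0pt
\item If $\cG\preceq\cH$, then $\HOMP{\cG^*}\qf\HOMP{\cH^*}$.
\item $\HOMP{\cA}\qfeq\HOMP{\core(\cA)^*}$ and $\HOMP{\gr(\cA)^*}\qf\HOMP{\cA^*}$.
\item If $\cA$ has bounded arity, then $\HOMP{\cA}\qfeq\HOMP{\gr(\core(\cA))^*}$.
\end{enumerate}
\end{theorem}

\section{Reductions of bounded weft}

This section introduces a logical and a circuit version of reductions with $d$ layers.

\begin{definition}
Fix $w$. The formulas of \emph{block depth} $0$ are the quantifier-free ones. Those of block depth $d+1$ are the Boolean combinations of formulas $\exists y_1\cdots\exists y_j\,\varphi$, where $0\le j\le w$ and $\varphi$ has block depth $d$. The relation $\le_d$ is defined like $\qf$, but with formulas of block depth $d$, for some $w$ independent of the parameter.
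\end{definition}

So $\le_0$ is $\qf$. Substituting one interpretation into another as in~\cite[Lemma 5.7]{CM}, and relativizing quantifiers, shows that $Q\le_dQ'\le_{d'}Q''$ implies $Q\le_{d+d'}Q''$.

Circuits are built from variables, constants and the gates $\wedge,\vee,\neg$. Variables and constants count as gates of fan-in $0$. A gate is \emph{large} if its fan-in exceeds $2$, and \emph{small} otherwise. The \emph{weft} is the largest number of large gates on a path. The \emph{size} is the total number of gates, wires and outputs. For integers $d\ge0$ and $c\ge1$, a \emph{$(d,c)$-family} is a sequence of circuits, one for each large $n$, of depth $O(1)$, weft at most $d$ and size $O(n^c)$. In a $(0,c)$-family each output depends on $O(1)$ variables.

An \emph{$n$-code} for a vocabulary has a bit for each element of $[n]$, and a bit for each relation symbol and each tuple over $[n]$ of the right length. It denotes the structure induced on the elements whose bit is $1$.

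\begin{definition}
A problem $Q$ has a \emph{reduction of weft $d$} to $Q'$ if there is $c$ such that the following holds. For every parameter $k$ of $Q$ there are a parameter $k'$ of $Q'$ and maps $\Phi_n$ from $n$-codes to $m$-codes, with $m=O(n^c)$, such that
\begin{enumerate}\itemsep=0pt
\item[--] $x$ denotes a structure in slice $k$ if and only if $\Phi_n(x)$ denotes one in slice $k'$, and
\item[--] each bit of $\Phi_n$ has a circuit of depth $O(1)$, weft at most $d$ and size $O(n^c)$.
\end{enumerate}
\end{definition}

No computability is required, and the depth may depend on $k$. Wefts add under composition. If $Q'$ has bounded arity then, after increasing $c$ independently of $k$, the maps $\Phi_n$ are computed by a $(d,c)$-family.

\begin{proposition}\label{prop:logic}
If $Q\le_dQ'$ and $Q'$ is a homomorphism problem, then $Q$ has a reduction of weft $d$ to $Q'$.
\end{proposition}

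\begin{proof}
There are $O(n^w)$ potential $w$-tuples. We output the interpreted structure without factoring by the congruence, which does not change it up to homomorphic equivalence. Each quantifier block becomes a disjunction of fan-in $O(n^w)$. All other connectives become small gates.
\end{proof}

We shall mostly work with Boolean functions. A \emph{piece} of a graph $\bG$ is an edge or a one-element set of vertices. Take a variable $x_{e,a}$ for each piece $e$ and each $a\in[n]^e$, and put
\[
\hm_{\bG,n}(x):=\bigvee_{\alpha\in[n]^G}\ \bigwedge_{e}x_{e,\alpha|e}.
\]
A map $\alpha$ that makes the conjunction true is a \emph{witness} for $x$.

An input $x$ describes a colored graph on $G\times[n]$, and $\bG^*$ maps to it exactly when $x$ has a witness. Conversely, the code of a structure gives an input $x$ by reading $x_{\{g\},a}$ as ``$a$ is present and $C_ga$'' and an edge variable as $Eab\wedge Eba$. Both translations have weft $0$. Hence a reduction of weft $d$ from $\HOMP{\cG^*}$ to $\HOMP{\cH^*}$ yields a constant $c$ such that for every $\bG\in\cG$ there are $\bH\in\cH$ and a $(d,c)$-family $(\Phi_n)$ with
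\begin{equation}\label{eq:red}
\hm_{\bG,n}=\hm_{\bH,m}\circ\Phi_n,\qquad m=O(n^c).
\end{equation}

\section{Exact classification}

The aim of this section is our main theorem.

\begin{theorem}\label{thm:main}
Let $\cA,\cA'$ be computably enumerable classes of structures, of any arity, and let $d\ge0$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $\lev(\cA)\le 2d+\lev(\cA')$.
\item $\HOMP{\cA}\le_d\HOMP{\cA'}$.
\item $\HOMP{\cA}$ has a reduction of weft $d$ to $\HOMP{\cA'}$.
\end{enumerate}
In particular, the qfap-degrees of these problems form a chain of order type exactly $\omega+4$. Those of bounded arity form a chain of order type exactly $\omega+3$.
\end{theorem}

We first construct the reductions. For the converse, we extract a decomposition from any reduction of weft $0$, and then show how to lower the weft.

\subsection{Constructing reductions}

\begin{lemma}\label{lem:upper0}
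For computably enumerable classes, $\lev(\cA)\le\lev(\cA')$ implies $\HOMP{\cA}\qf\HOMP{\cA'}$.
\end{lemma}

\begin{proof}
We first extend Theorem~\ref{thm:CM}(3) to classes $\cA$ whose cores have bounded rank. The reduction from right to left is given by Theorem~\ref{thm:CM}(2). For the other direction take $\bC\in\core(\cA)^*$. Give each tuple of each relation its own symbol, and delete repeated entries. The resulting structures are cores of bounded arity with unchanged graphs. The problem for $\core(\cA)^*$ reduces to the problem for these structures, because each new relation is defined by an atom with repeated variables. Now apply Theorem~\ref{thm:CM}(3). Together with Theorem~\ref{thm:CM}(1), this proves the lemma when $\lev(\cA')\le\omega+2$.

Let $\lev(\cA')=\omega+3$. Given $\bA\in\cA$, search for $\bC\in\core(\cA')^*$ with a tuple $\bar c\in R^{\bC}$ that has distinct entries at positions $i(a)$, $a\in A$. Map an input $\bB$ to the following structure on $C\times B$. A tuple belongs to a relation if its first coordinates form a tuple of that relation in $\bC$. For tuples of $R$ lying over $\bar c$, with second coordinates $\bar b$, we require in addition that $a\mapsto b_{i(a)}$ be a homomorphism from $\bA$ to $\bB$. This is a quantifier-free interpretation of dimension $2$ with auxiliary structure $\bC$. Because of the colors, a homomorphism from $\bC$ has the form $c\mapsto(c,f(c))$. So one exists if and only if $\bA$ maps to $\bB$. Conclude by Theorem~\ref{thm:CM}(2).
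\end{proof}

\begin{lemma}\label{lem:upper1}
$\HOMP{\cT_{h+1}^*}\le_1\HOMP{\cT_h^*}$ and $\HOMP{\cF_{h+1}^*}\le_1\HOMP{\cF_h^*}$.
\end{lemma}

\begin{proof}
Root the given forest with height at most $h+1$ and delete the vertices at depth $h+1$. Redefine the color of each remaining vertex $t$ by $C_tx\wedge\bigwedge_s\exists y\,(C_sy\wedge Exy\wedge Eyx)$, where $s$ ranges over the deleted children of $t$.
\end{proof}

\subsection{From reductions to decompositions}

The next proof glues together parts of several ``yes'' instances so that the reduction must still accept. A witness in the glued instance then displays a decomposition. The sets $K_h$ play the role of kernels in F\"uredi's delta-system method~\cite{Furedi}. Properties (a) and (b) are needed only in Section~\ref{sec:lists}.

\begin{lemma}\label{lem:local}
Suppose that \eqref{eq:red} holds for a graph $\bG$, a rooted forest $\bH$ and a $(0,c)$-family. Then $\bG$ has an $\bH$-decomposition $(B_h)_{h\in H}$ with bags of size at most $4c$. Moreover, there are sets $K_h\subseteq G$ of size at most $c$ such that:
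\begin{enumerate}\itemsep=0pt
\item[(a)] $B_p\cap B_h\subseteq K_p$ whenever $h$ is a child of $p$;
\item[(b)] $K_p\subseteq K_{p'}$ if, for each $n$, the value $\beta(p')$ determines $\beta(p)$ as $\beta$ ranges over the witnesses for all strings $\Phi_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give all roots a dummy parent $\bot$, whose value is always $1$. For $h$ with parent $p$ and values $b,b'$, the \emph{test} $(h,b,b')$ is the conjunction of two outputs of $\Phi_n$: that for $h$ at $b'$, and that for the edge $ph$ at $(b,b')$. The second is omitted if $p=\bot$. Call the elements of $G\times[n]$ \emph{points}, and view maps into $[n]$ as sets of points. The points of a variable $x_{e,a}$ are those of $a$. The points of a test are those of the variables on which it depends. There are at most $r=O(1)$ of them.

For $\alpha\in[n]^G$ let $x^\alpha$ be the input in which exactly the variables $x_{e,\alpha|e}$ are $1$. Choose a witness $(\beta_h(\alpha))_{h\in H}$ for $\Phi_n(x^\alpha)$. Let $\tau_h(\alpha)$ be the test $(h,\beta_p(\alpha),\beta_h(\alpha))$, and let $Z_h(\alpha)$ be its set of points. This test accepts $x^\alpha$.

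\medskip
\noindent\emph{Cleaning.} For a set $D$ of points, call $\alpha$ \emph{clean} if $\alpha\subseteq D$ and, for all $h$,
\[
Z_h(\alpha)\cap D\subseteq\alpha\qquad\text{and}\qquad|Z_h(\alpha)\cap\alpha|\le2c.
\]
There are $O(n^{2c})$ tests, so the last condition fails for only $O(n^{2c}n^{|G|-2c-1})$ maps $\alpha$. For a uniformly random $D$, the other conditions hold with probability at least $2^{-|G|-r|H|}$. Fix $D$ so that $\Omega(n^{|G|})$ maps are clean.

\medskip
\noindent\emph{Kernels.} Call a system $(K_p)_{p\in H\cup\{\bot\}}$ of subsets of $G$ \emph{admissible} if the following holds for some $\delta>0$ and infinitely many $n$. There is a set $W_n$ of at least $\delta n^{|G|}$ clean maps on which, for every $p$, the value $\beta_p(\alpha)$ determines $\alpha|K_p$. The system of empty sets is admissible. Fix a maximal admissible system with its sets $W_n$, and consider only the corresponding $n$.

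From $|W_n|\le m\,n^{|G|-|K_p|}$ we get $|K_p|\le c$. In the same way $K_\bot=\emptyset$. Maximality gives (b). It also gives, for $g\notin K_p$,
\begin{equation}\label{eq:spread}
\max_{f:[m]\to[n]}\ \Pr_{\alpha\in W_n}\big[\alpha(g)=f(\beta_p(\alpha))\big]\longrightarrow0.
\end{equation}
Indeed, otherwise we could pass to a constant fraction of $W_n$ for infinitely many $n$ and add $g$ to $K_p$.

\medskip
\noindent\emph{Gluing.} Process $H$ in an order that puts parents before children, starting with $b_\bot=1$. For $h$ with parent $p$, choose $\alpha_h$ uniformly among the $\alpha\in W_n$ with $\beta_p(\alpha)=b_p$, and set $b_h:=\beta_h(\alpha_h)$. By induction, each $\alpha_h$ is uniformly distributed in $W_n$. We claim that for large $n$ some outcome satisfies the following, for each $h$ with parent $p$:
\begin{enumerate}\itemsep=0pt
\item[(i)] if $g\in K_p$, then $\alpha_h(g)=\alpha_p(g)$;
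\item[(ii)] if $g\notin K_p$, then $\alpha_h(g)\ne\alpha_{h'}(g)$ for all $h'$ processed before $h$.
\end{enumerate}
Property (i) always holds. Given the earlier choices, a coincidence in (ii) has probability at most $\max_a\Pr[\alpha(g)=a\mid\beta_p(\alpha)=b_p]$. The average of this over $b_p$ is the quantity in \eqref{eq:spread}. A union bound proves the claim. Fix such an outcome.

Define an input $x$ as follows. A variable is $1$ if, for some $h$, it is $1$ in $x^{\alpha_h}$ and $\tau_h(\alpha_h)$ depends on it. Consider any variable on which $\tau_h(\alpha_h)$ depends. If it is $1$ in $x^{\alpha_h}$, then it is $1$ in $x$. If it is $1$ in $x$, then its points lie in $Z_h(\alpha_h)\cap D\subseteq\alpha_h$, so it is $1$ in $x^{\alpha_h}$. Therefore every test $\tau_h(\alpha_h)=(h,b_p,b_h)$ accepts $x$. So $(b_h)_{h\in H}$ is a witness for $\Phi_n(x)$, and by \eqref{eq:red} the input $x$ has a witness $\gamma$.

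\medskip
\noindent\emph{The decomposition.} Put $B_h:=\{g\mid\alpha_h(g)=\gamma(g)\}$. Each variable $x_{e,\gamma|e}$ is $1$ in some $x^{\alpha_h}$, so each piece lies in a bag. Suppose $g\in B_h$ and $h$ is not the first node whose bag contains $g$. By (ii) we have $g\in K_p$ for the parent $p$. Hence $p\ne\bot$, and $g\in B_p$ by (i). This proves connectivity and (a).

A vertex of $B_h$ that lies in another bag thus belongs to $K_p\cup K_h$. If $g$ lies only in $B_h$, then $x_{\{g\},\gamma(g)}$ was set to $1$ on account of $h$, so $(g,\gamma(g))\in Z_h(\alpha_h)\cap\alpha_h$. Hence $|B_h|\le c+c+2c$.
\end{proof}

\subsection{Lowering the weft}

For a set $X$ of variables and $u\ge1$, let $Y:=X\times[n]\times[u]\times[n]$, and define $\Gamma_u:\{0,1\}^Y\to\{0,1\}^X$ by
\[
\Gamma_u(y)_x:=\bigvee_{i\in[n]}\ \bigwedge_{l\in[u]}\ \bigvee_{j\in[n]}y_{x,i,l,j}.
\]
We write $\Gamma_u^d$ for the result of making this replacement $d$ times. These formulas are close to the skewed Sipser formulas of~\cite{COST}. The idea of simplifying a reduction by restricting a redundantly encoded input is due to Agrawal, Allender and Rudich~\cite{AAR}. The induction in Lemma~\ref{lem:weft} follows Furst, Saxe and Sipser~\cite{FSS}. It matters that $u$ depends on $c$ alone, and not on the depth of the circuits.

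\begin{lemma}\label{lem:sparse}
Let $O(n^c)$ subsets of $Z\times[n]$ be given, each of size $O(\log n)$. For large $n$ there is a map $j:Z\to[n]$ such that each subset contains at most $c$ pairs $(z,j(z))$.
\end{lemma}

\begin{proof}
A uniformly random map fails with probability $O(n^c(\log n/n)^{c+1})$.
\end{proof}

\begin{lemma}\label{lem:weft}
Let $u>c$, and let $(\Phi_n)$ be a $(d+1,c)$-family in the variables $Y$, where $X$ may depend on $n$. There are maps $\pi_n:\{0,1\}^X\to\{0,1\}^Y$ such that $\Gamma_u\circ\pi_n$ is the identity and $(\Phi_n\circ\pi_n)$ is computed by a $(d,c)$-family.
\end{lemma}

\begin{proof}
Call a large gate \emph{lowest} if no other large gate lies below it. We substitute constants and variables from $X$ for the variables $Y$, so that every lowest gate depends on $O(1)$ variables. Each lowest gate can then be replaced by $O(1)$ small gates.

Every input of a lowest gate depends on $O(1)$ variables. Apply Lemma~\ref{lem:sparse} to these sets, with $Z=X\times[n]\times[u]$. Substitute a variable $z$ for $y_{z,j(z)}$, and $0$ for the other $y_{z,j}$. Now each lowest gate, or its negation, is a $c$-DNF in the variables $Z$. The formula $\Gamma_u(y)_x$ has become $\bigvee_i\bigwedge_lz_{x,i,l}$.

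Call $\{z_{x,i,l}\mid l\in[u]\}$ a \emph{block}. Independently for each block, choose a \emph{background} uniformly from $\{0,1\}^u\setminus\{1^u\}$. Independently for each $x$, declare one of its $n$ blocks \emph{live}, uniformly at random. Substitute $x$ for all variables of its live block, and give every other block its background. Then $\Gamma_u(y)_x$ becomes $x$. The following claim, with $k=c$ and $t=c+1$, completes the proof by a union bound.

\medskip
\noindent\emph{Claim:} For $k\le c$ and $t\ge1$ there is $s$ such that any $k$-DNF, after the substitution, depends on at most $s$ variables with probability $1-O(n^{-t})$.

\medskip
\noindent\emph{Proof of Claim:} We use induction on $k$, the case $k=0$ being trivial. We may assume that all terms are non-empty and consistent. Since $k<u$, the backgrounds satisfy any given term with probability at least $2^{-uk}$. So there is $L=O(\log n)$ such that, out of any $L$ terms using pairwise disjoint sets of blocks, the backgrounds satisfy more than $t$ with probability $1-O(n^{-t})$.

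Choose terms with pairwise disjoint sets of blocks greedily, stopping if $L$ have been found. Let $Q$ be the set of blocks that they use. Since $|Q|=O(\log n)$, with probability $1-O(n^{-t})$ at most $t$ blocks of $Q$ are live.

If $L$ terms were found, then with the required probability one of them is satisfied by the backgrounds and uses no live block. The DNF becomes constant.

Otherwise every term uses a block of $Q$. There are $2^{u|Q|}\le n^b$ assignments to the variables in these blocks, for a constant $b$, and each leaves a $(k-1)$-DNF. Apply the induction hypothesis with $t+b$ to all of them. With probability $1-O(n^{-t})$, each comes to depend on at most $s'$ variables. After the substitution only $2^t$ of these assignments can occur, and at most $t$ variables select among them. So $s=t+2^ts'$ suffices.
\end{proof}

Let $\bG^{d,u}$ be obtained from $\bG$ by adding, for each piece $e$, a complete $u$-ary tree of height $d$ whose root is joined to the vertices of $e$. Put $\cG^{d}:=\{\bG^{d,u}\mid\bG\in\cG,\ u\ge1\}$.

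\begin{lemma}\label{lem:gadget}
The function $\hm_{\bG,n}\circ\Gamma_u^d$ arises from $\hm_{\bG^{d,u},\,n^{2d+2}}$ by substituting variables and constants. If $\cG$ occurs in \eqref{eq:chain}, then $\pos(\cG^d)\le2d+\pos(\cG)$.
\end{lemma}

\begin{proof}
The function is
\[
\bigvee_\alpha\bigwedge_e\ \bigvee_{i_1}\bigwedge_{l_1}\ \bigvee_{j_1,i_2}\bigwedge_{l_2}\cdots\bigwedge_{l_d}\ \bigvee_{j_d}\ y_{e,\alpha|e,i_1,l_1,j_1,\ldots,i_d,l_d,j_d}.
\]
A vertex $g\in G$ takes the value $\alpha(g)$. The node $l_1\cdots l_q$ of the tree at $e$ takes as its value a list. The list contains $\alpha|e$ and all indices $i,j$ chosen to the left of $\bigwedge_{l_{q+1}}$, or all of them if $q=d$. It has at most $2d+2$ entries from $[n]$. Set the edge variables to the constants which say that adjacent values are consistent. The vertex variables of the leaves become the variables $y$. The other vertex variables become $1$, except that those of unused values become $0$.

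Suppose $\bG$ is a rooted forest of height at most $h$. Contract each new root into the deepest vertex of its piece. This gives a forest of height at most $h+d$, which is a tree if $\bG$ is. The contracted sets have size at most $3$ and form a deconstruction of $\bG^{d,u}$. This settles $\cT_h$ and $\cF_h$. Finally, $\cP^d$ has pathwidth at most $d+2$ and $\cT^d$ has treewidth at most $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
$(1\Rightarrow2)$: If $\lev(\cA')$ is infinite, use Lemma~\ref{lem:upper0}. Otherwise use that lemma to reach the class at position $2d+\lev(\cA')$, apply Lemma~\ref{lem:upper1} $d$ times, and use Lemma~\ref{lem:upper0} again.

$(2\Rightarrow3)$: This is Proposition~\ref{prop:logic}.

$(3\Rightarrow1)$: Assume 3 holds and $\lev(\cA)>2d+\lev(\cA')$. Then $\lev(\cA')\le\omega+2$. Let $\cH$ be the class of \eqref{eq:chain} at that position. By Lemma~\ref{lem:upper0}, the problem for any computably enumerable class of level at most $\lev(\cA)$ has a reduction of weft $d$ to $\HOMP{\cH^*}$.

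Suppose $\lev(\cA)=\omega+3$. Consider the structures that consist of a single tuple with $r$ distinct entries, for $r\ge1$. The answer depends on all $n^r$ tuple bits of an $n$-code. The reduction reads only $O(n^c)$ bits, with $c$ independent of $r$. This is a contradiction.

Otherwise there is a class $\cG$ in \eqref{eq:chain} with $2d+\pos(\cG)=\lev(\cA)$ and $\pos(\cG)>\pos(\cH)$. In particular, $\cH$ consists of forests. By Lemma~\ref{lem:gadget}, $\HOMP{(\cG^d)^*}$ has a reduction of weft $d$ to $\HOMP{\cH^*}$. So there is a single constant $c$ such that, for all $\bG\in\cG$ and all $u$,
\[
\hm_{\bG,n}\circ\Gamma_u^d=\hm_{\bH,m}\circ\Phi_n
\]
for some $\bH\in\cH$, some $m=O(n^c)$ and some $(d,c)$-family. Take $u=c+1$. Applying Lemma~\ref{lem:weft} $d$ times gives \eqref{eq:red} with a $(0,c)$-family. By Lemma~\ref{lem:local}, $\bG$ has an $\bH$-decomposition with bags of size at most $4c$. Thus $\cG\preceq\cH$, contrary to Theorem~\ref{thm:graphs}.
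\end{proof}

Say that a problem is \emph{decidable in weft $d$} if, for some $c$, every slice is decided by a $(d,c)$-family.

\begin{corollary}\label{cor:decide}
For computably enumerable $\cA$, the problem $\HOMP{\cA}$ is decidable in weft $d$ if and only if $\lev(\cA)<2d$.
\end{corollary}

\begin{proof}
For $\bH\in\cF_h$, dynamic programming computes $\hm_{\bH,m}$ in depth $O(1)$, weft $h+1$ and size $O(m^2)$. With Lemma~\ref{lem:upper0} this gives the backward direction.

Suppose $\lev(\cA)\ge2d$ and the problem is decidable in weft $d$. Then so is $\HOMP{\cT_d^*}$. Taking the conjunction over components, so is $\HOMP{\cF_d^*}$. Writing the answer into a one-element structure gives a reduction of weft $d$ from level $2d+1$ to level $0$. Theorem~\ref{thm:main} excludes this.
\end{proof}

By~\cite[Theorem 6.3]{CM}, $\lev(\cA)<2d$ holds exactly when one of the $d$-round pebble games of that paper solves $\HOMP{\cA}$. So the least number of rounds equals the least possible weft.

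\section{Turing reductions}

A \emph{Turing reduction of bounded weft} from $Q$ to $Q'$ consists of constants $d,c$ and, for each slice of $Q$, a $(d,c)$-family that decides it using oracle gates for finitely many slices of $Q'$. Oracle gates count as large. In this section we determine the resulting degrees.

\begin{theorem}\label{thm:turing}
Let $\cA,\cA'$ be computably enumerable classes of bounded arity. There is a Turing reduction of bounded weft from $\HOMP{\cA}$ to $\HOMP{\cA'}$ if and only if $\lev(\cA)$ is finite or $\lev(\cA)\le\lev(\cA')$.
\end{theorem}

A \emph{path gate} is an oracle gate for a function $\hm_{\bH,m}$, where $\bH$ is a path with $O(1)$ vertices. The main step is the following bound, which does not depend on the lengths of these paths.

\begin{theorem}\label{thm:pw}
Let $\bG$ be a connected graph of maximum degree at most $3$. If $\hm_{\bG,n}$ is computed by a $(d,c)$-family with path gates, then $\bG$ has pathwidth at most $1+(4d+2)(18c+3)$.
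\end{theorem}

We plant a copy of $\bG$ in a random input, following Rossman~\cite{Rossman} and Li, Razborov and Rossman~\cite{LRR}. The edge weights and the counting of restrictions come from their method. To handle path gates, we also trace which input of each disjunction is the first true one. We use the following standard consequence of the switching lemma.

\begin{theorem}[\cite{FSS,Ajtai,Hastad}]\label{thm:switch}
For all $D,c,t$ and $\varepsilon>0$ there is $s$ with the following property. Take a circuit with one output, depth at most $D$ and size at most $n^c$. Independently leave each variable free with probability $n^{-\varepsilon}$, and otherwise set it to a uniformly random bit. With probability $1-O(n^{-t})$, the resulting function depends on at most $s$ variables.
\end{theorem}

\subsection{Recognized sets}

Fix $\bG$ as in Theorem~\ref{thm:pw}. We may assume that its edge set $E$ is non-empty. Set all vertex variables to $1$. For $F\subseteq E$, let $V(F)$ be the set of vertices incident with $F$, and let $\partial F:=V(F)\cap V(E\setminus F)$.

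A \emph{planting} consists of a map $\alpha\in[n]^G$ and an input $X$ in which all variables $x_e:=x_{e,\alpha|e}$, $e\in E$, are $0$. Let $X^F$ be obtained from $X$ by setting $x_e=1$ for $e\in F$.

Consider a circuit whose large gates are disjunctions with ordered inputs. A wire is \emph{$F$-active} if it enters a small gate, or if it is the first true input of a large gate on $X^{F'}$ for some $F'\subseteq F$. A set $Q$ of gates \emph{recognizes} $F$ if every $x_e$, $e\in F$, can be reached from $Q$ by going down $F$-active wires.

\begin{lemma}\label{lem:plant}
Take a sequence of such circuits of depth $O(1)$ and size $O(n^c)$. For large $n$ there is a planting such that
\begin{enumerate}\itemsep=0pt
\item $\hm_{\bG,n}(X^F)=1$ only for $F=E$, and
\item $|\partial F|\le9c+3$ for every $F$ that is recognized by at most three gates.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the edge $gg'$ the weight $\theta(gg'):=1/\deg(g)+1/\deg(g')$. Then $\theta(E)=|G|$ and
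\[
\Delta(F):=|V(F)|-\theta(F)=\sum_{g\in V(F)}\Big(1-\frac{\deg_F(g)}{\deg(g)}\Big)\ \ge\ \frac{|\partial F|}{3}.
\]
Put $q:=n^{-1/|E|}$. Choose a random restriction $\rho$, treating the variables independently. The variable $x_{e,a}$ is \emph{kept} with probability $n^{-\theta(e)}$ and is otherwise set to $0$. A kept variable is left free with probability $q$ and is otherwise set to a random bit. Let $X$ be $\rho$ with the free variables set to $0$. Choose $\alpha$ uniformly and independently of $\rho$. With probability $1-o(1)$ this is a planting.

Consider the witnesses $\gamma\ne\alpha$ for $X^E$ that agree with $\alpha$ on exactly the edges in a given set $F\ne E$. Their expected number is at most $\frac12n^{|G|-|V(F)|-\theta(E\setminus F)}=\frac12n^{-\Delta(F)}$. This is $\frac12$ for $F=\emptyset$. For other $F$ it is $o(1)$, because $\bG$ is connected. So property 1 holds with probability at least $\frac12-o(1)$.

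For a restriction $\sigma$, call a wire \emph{$\sigma$-active} if it enters a small gate, or is the first true input of a large gate on some completion of $\sigma$. We claim that, with probability $1-O(n^{-|G|})$, every gate has $O(1)$ inputs that are $\rho$-active. Fix the kept variables. On them, $\rho$ is the composition of two restrictions as in Theorem~\ref{thm:switch}, each with $n^{-\varepsilon}=\sqrt q$. The position of the first true input of a gate, taken as $0$ if there is none, has $O(\log n)$ bits. Each bit has a circuit of constant depth and polynomial size. So after the first restriction every position depends on $O(\log n)$ variables, and after the second on $O(1)$ variables. In both steps the failure probability can be made smaller than any fixed power of $1/n$. This proves the claim.

Fix $F$. Let $L(\sigma)$ be the set of maps $a\in[n]^{V(F)}$ for which all $x_{e,a|e}$, $e\in F$, can be reached from some three gates along $\sigma$-active wires. The depth is $O(1)$ and there are $O(n^{3c})$ triples of gates. So the claim gives $\mathbb{E}|L(\rho)|=O(n^{3c})$.

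Let $\rho_F$ be $\rho$ with the variables $x_e$, $e\in F$, made free. Each $X^{F'}$ with $F'\subseteq F$ is a completion of $\rho_F$. Hence, if three gates recognize $F$, then $\alpha|V(F)\in L(\rho_F)$. Given $\alpha$, the restriction $\rho_F$ is distributed as $\rho$ conditioned on an event of probability $q^{|F|}n^{-\theta(F)}\ge n^{-1-\theta(F)}$. Therefore
\[
\Pr\big[\alpha|V(F)\in L(\rho_F)\big]\le n^{-|V(F)|}\,n^{1+\theta(F)}\,\mathbb{E}|L(\rho)|=O\big(n^{3c+1-\Delta(F)}\big).
\]
This is $o(1)$ if $|\partial F|>9c+3$. So property 2 holds with probability $1-o(1)$.
\end{proof}

The pathwidth of $F\subseteq E$ means that of the graph $(V(F),F)$.

\begin{lemma}\label{lem:concat}
Let $\emptyset=F_0\subseteq\cdots\subseteq F_t\subseteq E$. Suppose that $|\partial F_i|\le b$ and that $F_i\setminus F_{i-1}$ has pathwidth at most $p$, for all $i\in[t]$. Then $F_t$ has pathwidth at most $p+2b$.
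\end{lemma}

\begin{proof}
Concatenate path decompositions of the differences, adding $\partial F_{i-1}\cup\partial F_i$ to every bag of the $i$th one. A vertex lies in $\partial F_i$ from the step at which its first edge is added until just before the step at which its last edge in $E$ is added. So its bags are consecutive.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pw} and~\ref{thm:turing}}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
A large disjunction is a path gate for the one-vertex path. By de Morgan's laws we may thus assume that all large gates are path gates. Absorb the vertex inputs of each path gate into its edge inputs using small gates, and add dummy first and last vertices. The gate then has inputs $z_{i,v,v'}$, with $i\in[\ell]$ and $v,v'\in[m]$. We expand it as
\[
r_{0,v}=1,\qquad r_{i,v'}=\bigvee_{v\in[m]}(r_{i-1,v}\wedge z_{i,v,v'}),\qquad\text{with output } o=r_{\ell,1}.
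\]
The expanded circuit has depth $O(1)$ and size $O(n^{2c})$. Fix a planting from Lemma~\ref{lem:plant}, and put $b:=18c+3$.

For a gate $g$, let $S(g)$ be the set of edges on which the function $F\mapsto g(X^F)$ depends. For the output gate of the circuit this set is $E$. We make three observations.
\begin{enumerate}\itemsep=0pt
\item[--] The gate $g$ recognizes $S(g)$. Indeed, on the inputs $X^F$ with $F\subseteq S(g)$, deleting the wires that are not $S(g)$-active changes no value. On these inputs $g$ still depends on every edge of $S(g)$.
\item[--] If $Q$ recognizes $F$ and $Q'$ recognizes $F'$, then $Q\cup Q'$ recognizes $F\cup F'$.
\item[--] If $Q$ recognizes $F$, and all of $Q$ can be reached from $Q'$ along $F$-active wires, then $Q'$ recognizes $F$.
\end{enumerate}
For a variable, $S$ has at most one edge. The original circuit consists of at most $2d+1$ layers, which are alternately subcircuits of small gates and path gates. It suffices to show that each layer raises the largest pathwidth of the sets $S$ by at most $2b$.

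Suppose $g$ is computed from $g_1,\ldots,g_t$ by small gates. Then $S(g)\subseteq\bigcup_iS(g_i)$, and $g$ recognizes each partial union. So Lemma~\ref{lem:concat} applies.

Now consider a path gate with output $o$. Call a set \emph{attainable} if it can be built from $\emptyset$ by adding sets $S(z)$ for inputs $z$ of this gate, one at a time, so that each set along the way is recognized by at most three gates. Let $F$ be maximal among the attainable sets that are recognized by $o$ alone. By Lemma~\ref{lem:concat}, it suffices to prove $S(o)\subseteq F$.

Take $Y\subseteq E$ with $o(X^Y)=1$. Follow first true inputs down from $o$ on $X^Y$. This gives values $v_\ell=1,v_{\ell-1},\ldots,v_0$. Write $r_i:=r_{i,v_i}$ and $z_i:=z_{i,v_{i-1},v_i}$. We show by induction on $i$ that there is an attainable set $F_i\supseteq F\cup S(z_1)\cup\cdots\cup S(z_i)$ that is recognized by $\{o,r_i\}$. Take $F_0=F$.

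For the step, let $a$ be the gate $r_{i-1}\wedge z_i$, and start with $F':=F_{i-1}\cup S(z_i)$. This set is recognized by $\{o,a\}$. We enlarge it while keeping it recognized by $\{o,a,r_i\}$. On $X^{Y\cap F'}$ the gates $z_1,\ldots,z_i$ are true, and hence so are $a$ and $r_i$. Follow first true inputs down from $r_i$ on $X^{Y\cap F'}$. Let $a'$ be the first conjunction on this route, and let $z'_i,\ldots,z'_1$ be the inputs of the path gate that the route uses. All of them can be reached from $r_i$ along $F'$-active wires. If some $S(z'_j)$ is not contained in $F'$, add it to $F'$ and repeat. By the observations, $\{o,a,r_i\}$ still recognizes $F'$.

When this process stops, all $S(z'_j)$ lie in $F'$. So all $z'_j$ are true on $X^Y$, and hence so is $a'$. Now $a$ and $a'$ are both true on both $X^Y$ and $X^{Y\cap F'}$. Each is the first true input of $r_i$ on one of these two inputs. Therefore $a=a'$, and the wire from $a$ into $r_i$ is $F'$-active. So $F_i:=F'$ is recognized by $\{o,r_i\}$, which completes the induction.

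Since $r_\ell=o$, maximality gives $F_\ell=F$. Thus $S(z_i)\subseteq F$ for all $i$. It follows that $o(X^{Y'})=1$ whenever $Y'\cap F=Y\cap F$. As this holds for every $Y$ with $o(X^Y)=1$, we obtain $S(o)\subseteq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
The backward direction follows from Theorem~\ref{thm:main}. For the forward direction, by Lemma~\ref{lem:upper0} it is enough to exclude three Turing reductions.

A reduction from $\HOMP{\cP^*}$ to $\HOMP{\cF_h^*}$ would make the former decidable in bounded weft, once the oracle gates are replaced by dynamic programming. This contradicts Corollary~\ref{cor:decide}.

A reduction from $\HOMP{\cT^*}$ to $\HOMP{\cP^*}$ would bound the pathwidth of all complete binary trees, by Theorem~\ref{thm:pw}.

Finally, take a reduction from $\HOMP{\cL^*}$ to $\HOMP{\cT^*}$ and replace the oracle gates by dynamic programming. For every $k$ this gives constant-depth circuits of size $O(n^c)$ for $k$-clique, with $c$ independent of $k$. Rossman~\cite{Rossman} proved that such circuits need size $\omega(n^{k/4})$, whatever their constant depth.
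\end{proof}

\section{Relations given as lists}\label{sec:lists}

An \emph{$n$-table} has $n$ rows for each relation symbol. A row consists of a validity bit and a tuple of strings of $\lceil\log_2 n\rceil$ bits each. The table denotes the structure whose elements are all such strings and whose tuples are the valid rows. Let $\HOML{\cA}$ be the homomorphism problem with tables in place of codes. Reductions of weft $d$ are defined as before. For problems $\HOMP{\cG^*}$ the two encodings can be translated into each other in weft $2$. In this section we show that unbounded arity behaves differently.

Let $\bC_k$ have as its universe the words over $[k]$ of length at most $k$. For each word $v$ of length less than $k$, it has a relation $R_v$ with a single tuple. This tuple lists all prefixes of $v$, including $v$ and the empty word $\epsilon$, followed by $v1,\ldots,vk$. The class $\cC:=\{\bC_k\mid k\ge1\}$ is decidable and consists of acyclic cores. The construction was suggested by the graphs of large tree depth without long induced paths in~\cite{HIM}.

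\begin{theorem}\label{thm:lists}
For every $d$, neither of $\HOML{\cC}$ and $\HOMP{\cP^*}$ has a reduction of weft $d$ to the other. Hence $\HOML{\cC}$ is not equivalent, under reductions of bounded weft, to any problem $\HOMP{\cG^*}$ with $\cG$ in \eqref{eq:chain}.
\end{theorem}

The second assertion follows from the first, because $\cP$ is comparable with every class in \eqref{eq:chain}. We prove the two directions separately.

\begin{lemma}
$\HOML{\cC}$ has no reduction of weft $d$ to $\HOMP{\cP^*}$.
\end{lemma}

\begin{proof}
Let $k=2^j$, and let $\bG$ be the complete binary tree of height $jk$. Identify its nodes at depths divisible by $j$ with the elements of $\bC_k$. For a word $v$ of length less than $k$, let $\bG_v$ be the subtree of height $j$ with root $v$.

Given an input of $\hm_{\bG,n}$, create one row of $R_v$ for each assignment of values from $[n]$ to the prefixes of $v$ and the nodes of $\bG_v$. The row shows the values of the entries of the tuple of $R_v$. It is valid if the variables that the assignment selects on the pieces of $\bG_v$ are all $1$. After padding with invalid rows, this is an $n^{3k}$-table, computed in weft $0$. Different subtrees $\bG_v$ share only elements of $\bC_k$. So $\bC_k$ maps to the resulting structure exactly when the input has a witness.

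A reduction of weft $d$ would now compute $\hm_{\bG,n}$ by a $(d+1,ck)$-family with one path gate, where $c$ is independent of $k$. Theorem~\ref{thm:pw} gives $jk/2\le1+(4d+6)(18ck+3)$. This fails for large $j$.
\end{proof}

\begin{lemma}
$\HOMP{\cP^*}$ has no reduction of weft $d$ to $\HOML{\cC}$.
\end{lemma}

\begin{proof}
Assume it has one. By Lemma~\ref{lem:gadget}, so does $\HOMP{(\cP^{d+1})^*}$. Hence there is $c$ such that, for every path $\bG$ and every $u$, some $(d,c)$-family reduces $\hm_{\bG,n}\circ\Gamma_u^{d+1}$ to the slice of some $\bC_k$. We shall bound $|G|$ in terms of $c$, which is absurd.

Take $u=c+1$ and apply Lemma~\ref{lem:weft} $d$ times. Now each of the $O(n^c)$ rows depends on $O(\log n)$ variables of the remaining copy of $\Gamma_u$. Apply Lemma~\ref{lem:sparse} to these sets. For $z=(x,1,l)$ substitute $x$ for $y_{z,j(z)}$, and set all other variables to $0$. We obtain a reduction from $\hm_{\bG,n}$ in which each row depends on at most $c$ variables. In particular, each row has $O(1)$ possible contents.

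Define a tree $\bH$ with nodes $v^-$ and $v^+$ for each word $v$ of length less than $k$. Its root is $\epsilon^-$. The only child of $v^-$ is $v^+$, and the children of $v^+$ are the nodes $(vi)^-$. A value of $v^+$ is a row of $R_v$ together with one of its possible valid contents, read as an assignment to the entries of the tuple of $R_v$. Its vertex variable says that the row has this content. The values of $v^-$ are the restrictions of these assignments to the prefixes of $v$, and their vertex variables are $1$. The edge variables say that the two assignments agree where both are defined. Pad to a common number $m=O(n^c)$ of values, with vertex variables $0$.

Each element of $\bC_k$ is assigned at a connected set of nodes of $\bH$. So a witness exists exactly when $\bC_k$ maps to the output structure, and \eqref{eq:red} holds with a $(0,2c)$-family. Put $w:=2c$. Take the bags and kernels from Lemma~\ref{lem:local}, and write $K_v$ for $K_{v^-}$. In every witness the value at $(vi)^-$ determines the value at $v^-$. By (b), $K_v\subseteq K_{vi}$.

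Let $V_v$ be the union of the bags at $v^+$ and below. By (a), the vertices of $V_v\setminus K_v$ occur in no other bags. Hence a connected set that meets $V_v$ and avoids $K_v$ is contained in $V_v$.

We show that every subpath $Q\subseteq V_v\setminus K_v$ of $\bG$ has size bounded in terms of $w$. We use downward induction on $|K_v|\le w$. Replace $v$ by a longest extension $v'$ such that $K_{v'}=K_v$ and $Q\subseteq V_{v'}$. Deleting $B_{v^+}$ cuts $Q$ into at most $4w+1$ subpaths. Each is covered by the bags at and below a single node $(vi)^-$. Deleting $B_{(vi)^-}\cup K_{vi}$ cuts such a subpath into at most $5w+1$ subpaths of $V_{vi}\setminus K_{vi}$. If any of these is non-empty, then $K_{vi}\ne K_v$. For otherwise $Q$ meets $V_{vi}$ and avoids $K_{vi}$, so $Q\subseteq V_{vi}$, contrary to the choice of $v$. Thus $|K_{vi}|>|K_v|$, and the induction hypothesis bounds these subpaths. This bounds $Q$.

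Finally, deleting $B_{\epsilon^-}\cup K_\epsilon$ cuts $\bG$ into at most $5w+1$ subpaths of $V_\epsilon\setminus K_\epsilon$. So $|G|$ is bounded in terms of $c$.
\end{proof}

\end{document}
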